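\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{pro}[thm]{Problem}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Av}{\mathbb E}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\disc}{disc}

\begin{document}
\title[The LCM of consecutive values of an irreducible polynomial]
{The least common multiple of consecutive values of an irreducible polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\in\Z[x]$ be irreducible of degree $d\ge3$, with a root $\alpha$.
Cilleruelo conjectured that $\log\lcm_{1\le n\le N}\{f(n)\}\sim(d-1)N\log N$.
For a generic $f$, the best known lower bound is Sah's $(1-o(1))N\log N$.
We first obtain the lower bound $(1+c_d)N\log N$, with $c_d>0$, for all large
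$N$, whenever the splitting field of $f$ contains a quadratic extension of
$\Q(\alpha)$. This covers every $f$ with Galois group $S_d$. The proof rests on
a result valid for all irreducible nonlinear $f$: for a positive proportion of
$n\le N$, the number $n-\alpha$ has a prime ideal factor of norm larger than
$N$ which is inert in a prescribed quadratic extension of $\Q(\alpha)$. Finally,
for irreducible quadratic $f$, we prove an asymptotic formula for
$\log\lcm_{0\le i\le k}\{f(n+i)\}$ which is uniform in both $n$ and $k$.
\end{abstract}

\maketitle

\section{\bf Introduction and statement of the main results}

Chebyshev \cite{Ch} drew his estimates for primes from the growth of
$\lcm(1,\dots,N)$, and the same quantity has since been studied along many other
sequences. Bateman, Kalb and Stenger \cite{BKS} found its asymptotic behavior
for arithmetic progressions, and Hong, Qian and Tan \cite{HQT} did so for
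products of linear polynomials. Farhi \cite{Fa} and Farhi and Kane \cite{FK}
compared the product of a block of consecutive integers with its least common
multiple. For a quadratic polynomial $f$ and a fixed $k$, Hong and Qian
\cite{HQ} decided when
\begin{equation}\label{1.1}
g_{k,f}(n):=\frac{\prod_{i=0}^k|f(n+i)|}{\lcm_{0\le i\le k}\{f(n+i)\}}
\end{equation}
is eventually periodic, and computed its smallest period. For irreducible $f$
they deduced that $\log\lcm_{0\le i\le k}\{f(n+i)\}\sim2(k+1)\log n$ as
$n\to\infty$.

Much less is known when the number of terms grows. Let $f\in\Z[x]$ be
irreducible over $\Q$ of degree $d\ge2$, and put
$L_f(N):=\lcm_{1\le n\le N}\{f(n)\}$. Cilleruelo \cite{Ci} conjectured that
\begin{equation}\label{1.2}
\log L_f(N)\sim(d-1)N\log N,
\end{equation}
and proved this for $d=2$. His argument gives the upper bound in every degree.
Rudnick and Zehavi \cite{RZ} and Viglino \cite{Vi} studied \eqref{1.2} on
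average over $f$. For an individual $f$, Maynard and Rudnick \cite{MR} showed
that $\log L_f(N)\gg N\log N$, and Sah \cite{Sa} proved that
\begin{equation}\label{1.3}
\log L_f(N)\ge(1-o(1))N\log N.
\end{equation}
Technau \cite{Te} and Entin \cite{En} went further when the roots of $f$ satisfy
additional linear relations. Following Entin, call a nonempty set of roots
{\it potent} if some linear combination of its members with positive integer
coefficients lies in $\Z$. The set of all roots is potent. Let $r=r(f)\ge1$ be
the largest number of parts in a partition of the roots into potent sets. Entin
proved that
\begin{equation}\label{1.4}
\log L_f(N)\ge\Big(\frac{d-1}{d-r}-o(1)\Big)N\log N.
\end{equation}
For a generic polynomial $r=1$, and to our knowledge \eqref{1.3} has not been
improved in that case, even for $x^3+2$. These arguments allow every large prime
factor of $f(1)\cdots f(N)$ to split completely and to divide $d-1$ of the
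factors. We are thus led to the following questions.

\begin{pro}\label{pro}
(i). For a generic $f$ of degree $d\ge3$, is
$\liminf_{N\to\infty}\log L_f(N)/(N\log N)$ larger than its value $1$ for
quadratic polynomials?

(ii). For an irreducible quadratic $f$, how does
$\log\lcm_{0\le i\le k}\{f(n+i)\}$ behave when both $n$ and $k$ vary?
\end{pro}

We answer both questions. Throughout, $\alpha$ is a root of $f$ and
$K:=\Q(\alpha)$. The letter $p$ denotes a prime, $v_p$ is the $p$-adic
valuation, $e(x):=e^{2\pi ix}$ and $e_p(x):=e(x/p)$. In a fraction
$\overline{u}/m$, the bar denotes the inverse modulo $m$. Implied constants may
depend on $f$ and on all other data declared fixed. Our first main result reads
as follows.

\begin{thm}\label{thmA}
For each $d\ge3$ there is a constant $c_d>0$ with the following property. Let
$f\in\Z[x]$ be irreducible of degree $d$, and suppose that the splitting field
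of $f$ contains a quadratic extension of $K$. Then for all sufficiently large
$N$,
$$
\log L_f(N)\ge\Big(\frac{d-1}{d-r}+c_d\Big)N\log N\ge(1+c_d)N\log N.
$$
\end{thm}

The hypothesis holds whenever $\disc f$ is not a square in $K$. In particular it
holds when the Galois group is $S_d$, and hence for almost all polynomials of
degree $d$ ordered by height. We do not prove \eqref{1.2}. The constant $c_d$ is
very small, and the hypothesis excludes, for instance, normal polynomials and
those with Galois group $A_d$.

To prove Theorem \ref{thmA}, we must produce large prime factors of $f(n)$ with
a prescribed splitting behavior. Let $E$ be any quadratic extension of $K$, and
let $a$ be the leading coefficient of $f$. If $p\mid f(n)$ and
$p\nmid a\disc f$, then exactly one prime $\mathfrak p$ of $K$ above $p$ divides
$n-\alpha$. It has degree one, and $v_{\mathfrak p}(n-\alpha)=v_p(f(n))$. We
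call $p$ an {\it inert divisor} of $f(n)$ if $\mathfrak p$ is inert in $E$.

\begin{thm}\label{thmB}
For each $d\ge2$ there is a constant $\eta_d>0$ with the following property. Let
$f\in\Z[x]$ be irreducible of degree $d$, and let $E$ be a quadratic extension
of $K$. Then for all sufficiently large $N$, there are at least $\eta_dN$
positive integers $n\le N$ such that $f(n)$ has an inert divisor
$p>N\sqrt{\log N}$.
\end{thm}

Hu \cite{Hu} and Lee \cite{Le} recently proved, in every degree, that $f(n)$ has
a prime factor exceeding $n^{1+c}$ for a positive proportion of $n$. Their
theorems do not restrict the splitting of that prime. We find our primes through
a reciprocity law, which fixes the parity of the number of inert divisors. If
the inert divisors below $N$ have the wrong parity, then a larger one exists.
Iwaniec \cite{Iw1} combined such a parity law with the half-dimensional sieve to
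exclude a last inert prime, whereas we use it to force one. Sifting up to $N$
with level of distribution $N$ puts us exactly at the sifting limit, where the
lower bound is zero. We make it positive by raising the level for the smooth
moduli alone. For this we extend the exponential sum estimate of Lee \cite{Le},
which builds on work of Hooley \cite{Ho} and Heath-Brown \cite{HB}, to bilinear
forms with arbitrary coefficients.

Our last result settles Problem \ref{pro} (ii).

\begin{thm}\label{thmC}
Let $f\in\Z[x]$ be an irreducible quadratic polynomial. Then, uniformly for
positive integers $n$ and $k$, we have
$$
\log\lcm_{0\le i\le k}\{f(n+i)\}=2(k+1)\log(n+k)-k\log k+o\big(k\log(n+k)\big)
$$
as $n+k\to\infty$.
\end{thm}

For fixed $k$ this is the formula of Hong and Qian, and for $n=1$ it gives
Cilleruelo's main term. For $k=\lfloor n^\theta\rfloor$ with $0<\theta\le1$, the
right side is asymptotic to $(2-\theta)k\log n$.

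We proceed in the following order. Section 2 establishes the parity law, and
Section 3 bounds bilinear sums over the roots of a polynomial congruence. In
Section 4 we insert this bound into the half-dimensional sieve. Theorems
\ref{thmA} and \ref{thmB} are proved in Section 5, which also contains some
examples. Section 6 is independent of the others and proves Theorem \ref{thmC}.

\section{\bf A parity law for the inert divisors of $f(n)$}

In this section $f$ and $E$ are fixed as in Theorem \ref{thmB}. We also fix a
number $y_0\ge2d$ which exceeds every prime that divides $a\disc f$ or ramifies
in $E$. For $p>y_0$, whether $p$ is an inert divisor of $f(n)$ depends only on
$n$ modulo $p$. Let $\Omega_p$ be the set of classes for which it is, and let
$\Omega_p$ be empty for $p\le y_0$. For squarefree $q$, define
$\Omega_q\subseteq\Z/q\Z$ by the Chinese remainder theorem, and put
$\varpi(q):=|\Omega_q|/q$. Note that $|\Omega_p|\le d$ and $\varpi(p)<1/2$.

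\begin{lem}\label{mertens}
We have $\sum_{p<u}\varpi(p)\log p=\frac12\log u+O(1)$. Moreover, for
$2\le u\le v$,
$$
\sum_{u\le p<v}\varpi(p)=\frac12\log\frac{\log v}{\log u}
+O\Big(\frac1{\log u}\Big)
$$
and
$$
\prod_{u\le p<v}(1-\varpi(p))^{-1}
=\Big(\frac{\log v}{\log u}\Big)^{1/2}\Big(1+O\Big(\frac1{\log u}\Big)\Big).
$$
\end{lem}

\begin{proof}
For $p>y_0$, the number $|\Omega_p|$ counts the primes of $K$ of degree one above
$p$ which are inert in $E$. In any number field, Mertens' theorem says that the
sum of $(\log N\mathfrak p)/N\mathfrak p$ over the primes of degree one and norm
below $u$ is $\log u+O(1)$. Apart from finitely many, the primes of $E$ of degree
one lie in pairs over the split primes of $K$ of degree one. Hence the split
primes contribute $\frac12\log u+O(1)$ to the sum for $K$, and so do the inert
ones. The other two formulas follow by partial summation.
\end{proof}

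For a positive integer $n$, define
$$
\iota(n):=\sum_{p:\ n\in\Omega_p}v_p(f(n)).
$$
This is the number of inert divisors of $f(n)$ above $y_0$, counted with
multiplicity.

\begin{lem}\label{parity}
There are a positive integer $W$, composed of primes $p\le y_0$, and a set
$\mathcal W$ of at least $W/2$ classes modulo $W$, such that in each class of
$\mathcal W$ the parity of $\iota(n)$ is the same for all large $n$.
\end{lem}

\begin{proof}
Write $E=K(\sqrt\beta)$. Hilbert's reciprocity law gives
$\prod_v(n-\alpha,\beta)_v=1$, where $v$ runs over the places of $K$. If $v$ lies
above a prime $p>y_0$, then $E/K$ is unramified at $v$. So the symbol is $1$ if
$v$ splits, and is $(-1)^{v(n-\alpha)}$ if $v$ is inert. The product over these
places is $(-1)^{\iota(n)}$. The archimedean symbols equal $1$ for large $n$,
since $n-\alpha$ is then positive in each real embedding.

Now let $p\le y_0$. The squares form an open subgroup of $K_v^*$. Hence the
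function $x\mapsto\prod_{v\mid p}(x-\alpha,\beta)_v$ is locally constant on
$\Z_p$ away from the finitely many zeros of $f$. Choose compact open sets
$U_p\subseteq\Z_p$ which avoid these zeros and whose measures have product at
least $1/2$. By compactness, there is an exponent $j$ such that each $U_p$ is a
union of classes modulo $p^j$, on each of which the function is constant. Take
$W=\prod_{p\le y_0}p^j$, and let $\mathcal W$ consist of the classes lying in all
the $U_p$.
\end{proof}

\section{\bf Bilinear sums over the roots of a polynomial congruence}

In this section $F\in\Z[x]$ is a fixed primitive irreducible polynomial of degree
$d\ge2$, with leading coefficient $a_F$ and a root $\xi$. We put
$$
J:=401d^2,\qquad \sigma_1:=\frac{2^{-J}}{30},\qquad\sigma:=\frac{\sigma_1}{3d}.
$$
The method is that of Lee \cite[Section 3]{Le}, who treats unweighted sums over
moduli with a fixed number of large prime factors. The sieve requires general
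squarefree moduli and arbitrary coefficients, so we give full proofs. We start
with a form of the $q$-analogue of van der Corput's method \cite{HB}.

\begin{lem}\label{vdc}
Let $\ell$ be squarefree with $T^{1/10}\le\ell\le T^{1/5}$. For each $p\mid\ell$,
let $A_p,P_p\in\F_p[t]$ satisfy $A_p\ne0$ and $\deg A_p<\deg P_p\le d$. Put
$$
G_0(t):=\prod_{p\mid\ell}e_p\big(A_p(t)/P_p(t)\big),
$$
where a factor is read as $0$ if $P_p(t)=0$. For $1\le i\le J$, let
$G_i:\Z\to\mathbb C$ satisfy $|G_i|\le1$ and have a period $\ell_i\le T^{1/5}$
coprime to $\ell$. Then
$$
\sum_{|t|\le2T}G_0(t)G_1(t)\cdots G_J(t)\ll_dT^{1-\sigma_1}.
$$
\end{lem}

\begin{proof}
Let $\Av_t$ denote the average over the integers $|t|\le2T$, and write
$\partial_wH(t):=H(t+w)\overline{H(t)}$. A shift of $t$ by at most $T^{2/5}$
changes the average of a bounded function by $O(T^{-3/5})$. So if $|G|,|H|\le1$
and $G$ has period $\ell_i$, then
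$$
\Av_t\,G(t)H(t)=\Av_t\,G(t)\,\Av_{0\le u<\ell}H(t+\ell_iu)+O(T^{-3/5}).
$$
Cauchy's inequality and a further shift give
$$
|\Av_t\,G(t)H(t)|^2\ll
\Av_{0\le u,u'<\ell}\big|\Av_t\,\partial_{\ell_i(u-u')}H(t)\big|+T^{-3/5}.
$$
Here $\ell_i(u-u')$ is uniformly distributed modulo $\ell$. Differencing
preserves periods, so we can remove $G_1,\dots,G_J$ in turn, using Cauchy's
inequality on the outer averages at each step. The remaining function has period
$\ell$. We split the range of $t$ into complete periods and apply the Chinese
remainder theorem. This gives
\begin{equation}\label{3.1}
|\Av_t\,G_0\cdots G_J|^{2^J}\ll T^{-3/5}+
\prod_{p\mid\ell}\Av_{\mathbf w\in\F_p^J}\Big|\Av_{t\in\F_p}\,
\partial_{w_1}\cdots\partial_{w_J}e_p\big(A_p(t)/P_p(t)\big)\Big|.
\end{equation}

The function $A_p/P_p$ is nonzero and vanishes at infinity, so it has a pole
$t_0\in\overline{\F}_p$. For all but at most $d2^Jp^{J-1}$ vectors $\mathbf w$,
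none of the numbers $t_0+\mathbf j\cdot\mathbf w$ with
$\mathbf 0\ne\mathbf j\in\{0,1\}^J$ is a zero of $P_p$. The differenced phase
$\sum_{\mathbf j}\pm(A_p/P_p)(t+\mathbf j\cdot\mathbf w)$ then has a pole at
$t_0$. It is therefore a nonconstant rational function of degree at most $d2^J$.
For $p>d2^J$, Weil's bound \cite{We} shows that the corresponding average over
$t$ is $O_d(p^{-1/2})$. Thus every factor in \eqref{3.1} is $O_d(p^{-1/2})$, and
the product is $\ll_d\ell^{-1/3}\le T^{-1/30}$.
\end{proof}

We next arrange the roots of $F$ in one-parameter families. For
$b(x)=b_1x+\dots+b_{d-1}x^{d-1}\in\Z[x]$, put
$$
P_b(t):=a_F^{d-1}N_{\Q(\xi)/\Q}(t+b(\xi)).
$$
This is the resultant of $F(x)$ and $t+b(x)$, the latter having formal degree
$d-1$. It lies in $\Z[t]$, and has degree $d$ and leading coefficient
$a_F^{d-1}$.

\begin{lem}\label{param}
Let $Q\ge2$ and $T=Q^{1/d}$.

{\rm (i).} If $Q<q\le2Q$ and $F(\nu)\equiv0\pmod q$, then there are integers
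$t,b_1,\dots,b_{d-1}$ of absolute value at most $2T$, and an integer $\kappa$
with $0<|\kappa|\ll1$, such that $t+b(\nu)\equiv0\pmod q$ and $P_b(t)=\kappa q$.

{\rm (ii).} Suppose also that $b(\xi)$ generates $\Q(\xi)$. Then there are a
positive multiple $B$ of $a_F\kappa$ and a polynomial $R\in\Z[t]$ of degree less
than $d$, both depending only on $b$ and $\kappa$, such that
$$
B\ll Q^{(d-1)/2},\qquad R(t)\ll Q^d,\qquad B\nu\equiv R(t)\pmod q.
$$
Moreover, $R$ is nonconstant modulo every prime $p\nmid B$.
\end{lem}

\begin{proof}
(i). The pigeonhole principle gives a nonzero solution
$(t,b_1,\dots,b_{d-1})$ of the congruence with entries at most $q^{1/d}$ in
absolute value. The integer $P_b(t)$ lies in the ideal of $\Z[x]$ generated by
$F(x)$ and $t+b(x)$. Putting $x=\nu$ shows that $q\mid P_b(t)$. Since
$t+b(\xi)\ne0$, we have $0<|P_b(t)|\ll Q$.

(ii). The powers $(-b(\xi))^j$ with $0\le j<d$ form a basis of $\Q(\xi)$. In the
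basis $1,\xi,\dots,\xi^{d-1}$, the $j$-th power has coordinates $O(T^j)$ with
bounded denominators. By Cramer's rule there is a relation $B\xi=R(-b(\xi))$, in
which $B\ge1$ and the coefficients of $R$ are integers of size
$O(T^{d(d-1)/2})$. We multiply it by $|a_F\kappa|$. The stated bounds follow. By
Gauss's lemma,
\begin{equation}\label{3.2}
R(-b(x))-Bx\in F(x)\Z[x],
\end{equation}
and putting $x=\nu$ gives the congruence. Suppose that $R$ were constant modulo
some $p\nmid B$. Then \eqref{3.2} would make a polynomial of degree one over
$\F_p$ divisible by the reduction of $F$, which has degree $d\ge2$. This is
impossible.
\end{proof}

\begin{lem}\label{bilinear}
Let $Q\ge2$, $Q^{8d}\le M\le Q^{20d}$, and let $h$ be an integer with
$1\le|h|\le Q$. Let $(q,\nu_1)$ run over the pairs with $q\in(Q,2Q]$ squarefree
and $\nu_1$ a root of $F$ modulo $q$. Let $(m,\nu_2)$ run over the pairs with
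$m\in(M,2M]$ squarefree and free of primes above $Q^{1/(10d)}$, and $\nu_2$ a
root of $F$ modulo $m$. For $(q,m)=1$, let $\nu$ be the class modulo $qm$
determined by $\nu_1$ and $\nu_2$. Then for any complex coefficients
$x_{q,\nu_1}$ and $y_{m,\nu_2}$ of modulus at most $1$,
$$
\mathop{\sum_{q,\nu_1}\sum_{m,\nu_2}}_{(q,m)=1}
x_{q,\nu_1}y_{m,\nu_2}\,e\Big(\frac{h\nu}{qm}\Big)\ll_FQ^{1-\sigma}M.
$$
\end{lem}

\begin{proof}
We may assume that $Q$ is large. Put $T=Q^{1/d}$, and let $\varepsilon>0$ be
arbitrarily small. Since $F$ is primitive, it has $O(Q^\varepsilon)$ roots to each
modulus that occurs. Attach to each $(q,\nu_1)$ one triple $(t,b,\kappa)$ from
Lemma \ref{param} (i). The triple determines $q$, so it is attached to
$O(Q^\varepsilon)$ pairs.

If $b(\xi)$ does not generate $\Q(\xi)$, then $t+b(\xi)$ lies in one of the
finitely many proper subfields. There are $O(T^{d-1})$ such triples, and they
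contribute $O(Q^{1+\varepsilon}M/T)$. Fix one of the $O(T^{d-1})$ remaining pairs
$(b,\kappa)$, and let $B$ and $R$ be as in Lemma \ref{param} (ii).

{\bf Step 1.} We transform the phase. Take $0\le\nu_1<q$ and write
$B\nu_1=R(t)+jq$, so that $j\ll Q^d$. Write $m=m_0m_1$ with $m_0=(m,B)$. Then
$(m_1,B)=1$, because $m$ is squarefree. Modulo $1$ we have
$$
\frac{\nu}{qm}\equiv\frac{\nu_1}{qm}
+\frac{(\nu_2-\nu_1)\overline{qm_1}}{m_0}
+\frac{(\nu_2-\nu_1)\overline{qm_0}}{m_1}.
$$
In the last term we substitute $\nu_1\equiv\overline B(R(t)+jq)$ and
$\overline q\equiv\kappa\overline{P_b(t)}\pmod{m_1}$. We also use
$$
-\frac{j\,\overline{Bm_0}}{m_1}\equiv\frac{j\,\overline{m_1}}{Bm_0}-\frac j{Bm}
\pmod1.
$$
It follows that, modulo $1$,
\begin{equation}\label{3.3}
\frac{\nu}{qm}\equiv\frac{\kappa(B\nu_2-R(t))\overline{Bm_0P_b(t)}}{m_1}
+\Big[\frac{(\nu_2-\nu_1)\overline{qm_1}}{m_0}+\frac{j\,\overline{m_1}}{Bm_0}\Big]
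+O\Big(\frac{Q^d}M\Big).
\end{equation}
Since $|h|Q^d/M\le Q^{-1}$, the error terms contribute $O(Q^\varepsilon M)$ to the
whole sum.

The bracket in \eqref{3.3} and the condition $(q,m_0)=1$ depend on $(m,\nu_2)$
only through $m_0$, $\nu_2\bmod m_0$ and $m_1\bmod Bm_0$. These data divide the
pairs $(m,\nu_2)$ into at most $B^4\ll M^{1/4}$ classes $\mathcal C$. As
$\kappa\mid B$, the condition $(q,m_1)=1$ is equivalent to $(P_b(t),m_1)=1$.
Define
$$
U_{m,\nu_2}(t):=e\Big(\frac{h\kappa(B\nu_2-R(t))\overline{Bm_0P_b(t)}}{m_1}\Big)
$$
if $(P_b(t),m_1)=1$, and $U_{m,\nu_2}(t):=0$ otherwise. The contribution of
$(b,\kappa)$ is then
\begin{equation}\label{3.4}
\ll Q^\varepsilon\sum_{\mathcal C}\sum_{|t|\le2T}
\Big|\sum_{(m,\nu_2)\in\mathcal C}y_{m,\nu_2}U_{m,\nu_2}(t)\Big|.
\end{equation}

{\bf Step 2.} We show that if $(m,m')\le M^{1/2}$, then
\begin{equation}\label{3.5}
\sum_{|t|\le2T}U_{m,\nu_2}(t)\overline{U_{m',\nu_2'}(t)}\ll T^{1-\sigma_1}.
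\end{equation}
The primes dividing $m$ but not $hBm'$ have product at least
$M^{1/2}/(|h|B)>T$, and each of them is at most $T^{1/10}$. So some of them have
a product $\ell$ in $[T^{1/10},T^{1/5}]$. The squarefree number
$\lcm(m_1,m_1')$ is at most $4T^{40d^2}$. Grouping its other primes greedily, we
can write it as $\ell\ell_1\cdots\ell_J$ with $1\le\ell_i\le T^{1/5}$.

By the Chinese remainder theorem, the summand in \eqref{3.5} is a product
$G_0G_1\cdots G_J$ of functions bounded by $1$, with periods
$\ell,\ell_1,\dots,\ell_J$. The factor of $G_0$ at a prime $p\mid\ell$ is
$e_p(c_p(B\nu_2-R(t))/P_b(t))$ with $p\nmid c_p$. By Lemma \ref{param} (ii), the
numerator is a nonzero polynomial modulo $p$ of degree less than $d$. The
denominator has degree $d$ modulo $p$, since $a_F\mid B$. So Lemma \ref{vdc}
gives \eqref{3.5}.

{\bf Step 3.} For each $m$, there are $O(M^{1/2}Q^\varepsilon)$ pairs
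$(m',\nu_2')$ with $(m,m')>M^{1/2}$. By Cauchy's inequality in $t$ and
\eqref{3.5}, the expression \eqref{3.4} is
$$
\ll Q^\varepsilon T\sum_{\mathcal C}
\big(|\mathcal C|\,T^{-\sigma_1/2}+|\mathcal C|^{1/2}M^{1/4}\big)
\ll Q^\varepsilon TM\big(T^{-\sigma_1/2}+M^{-1/8}\big).
$$
Here we used $\sum_{\mathcal C}|\mathcal C|\ll MQ^\varepsilon$ and the bound for
the number of classes. Summing over $(b,\kappa)$ gives
$O(Q^{1-\sigma_1/(2d)+\varepsilon}M)$, which proves the lemma.
\end{proof}

\section{\bf The half-dimensional sieve at its sifting limit}

We recall Rosser's weights $\lambda^\pm_l$ of level $D$ in dimension $1/2$. Let
$l=p_1\cdots p_k$ with $p_1>\dots>p_k$. Then $\lambda^+_l=\mu(l)$ if
\begin{equation}\label{4.1}
p_1\cdots p_{i-1}p_i^2<D
\end{equation}
for all odd $i\le k$, and $\lambda^-_l=\mu(l)$ if \eqref{4.1} holds for all even
$i\le k$. Otherwise the weights vanish. If $p_1<D$ and $\lambda_l^\pm\ne0$, then
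$l<D$. For every positive integer $m$, they satisfy
$$
\sum_{l\mid m}\lambda_l^-\le\sum_{l\mid m}\mu(l)\le\sum_{l\mid m}\lambda_l^+.
$$
The associated sieve functions $\Phi^\pm$ are continuous on $(0,\infty)$. With a
certain absolute constant $C_0>0$, they are given by
\begin{equation}\label{4.2}
\begin{aligned}
\Phi^+(u)&=C_0u^{-1/2}\quad(u\le2),&\qquad
(u^{1/2}\Phi^+(u))'&=\tfrac12u^{-1/2}\Phi^-(u-1)\quad(u>2),\\
\Phi^-(u)&=0\quad(u\le1),&
(u^{1/2}\Phi^-(u))'&=\tfrac12u^{-1/2}\Phi^+(u-1)\quad(u>1).
\end{aligned}
\end{equation}
The function $\Phi^+$ is nonincreasing, and both functions tend to $1$. These
facts and the next lemma are due to Iwaniec \cite{Iw1,Iw2}; see also
\cite[Chapter 11]{FI}.

\begin{lem}\label{rosser}
Let $g$ be multiplicative with $0\le g(p)<1$, and suppose that
$$
\prod_{u\le p<v}(1-g(p))^{-1}\le
\Big(\frac{\log v}{\log u}\Big)^{1/2}\Big(1+\frac L{\log u}\Big)
\qquad(2\le u<v).
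$$
Let $2\le z\le D$ and $V=\prod_{p<z}(1-g(p))$. With $l$ running over the
squarefree products of primes below $z$, we have
\begin{align*}
\sum_l\lambda_l^+g(l)&\le V\big(\Phi^+(\log D/\log z)+o(1)\big),\\
\sum_l\lambda_l^-g(l)&\ge V\big(\Phi^-(\log D/\log z)-o(1)\big)
\end{align*}
as $D\to\infty$, uniformly for fixed $L$.
\end{lem}

We shall need to know that any increase in the level improves the lower bound.

\begin{lem}\label{strict}
The function $\Phi^-$ is strictly increasing on $[1,\infty)$.
\end{lem}

\begin{proof}
Put $\Psi=\Phi^+-\Phi^-$. By \eqref{4.2}, $(2u\Psi(u))'=\Psi(u)-\Psi(u-1)$ for
$u>1$. Also $2\Psi(1)=2C_0=\int_0^1\Psi$. Hence $2u\Psi(u)=\int_{u-1}^u\Psi$ for
$u\ge1$. So $\Psi$ has no first zero, and it is positive everywhere. For $u>1$ we
get
$$
2u(\Phi^-)'(u)=\Phi^+(u-1)-\Phi^-(u)\ge\Psi(u)>0.\qedhere
$$
\end{proof}

We now define four constants, which depend only on $d$:
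\begin{equation}\label{4.3}
\begin{gathered}
\gamma:=\frac1{130d^2},\qquad\delta:=\frac{\sigma}{100d},\qquad
\Delta:=\Phi^-\Big(\frac{1+\delta}\gamma\Big)-\Phi^-\Big(\frac1\gamma\Big),\\
\eta:=\min\Big(\frac\delta2,\frac\gamma{10},\Big(\frac\Delta{160}\Big)^2\Big).
\end{gathered}
\end{equation}
They are positive by Lemma \ref{strict}.

For the rest of this section we keep the notation of Section 2, and fix an
integer $n_0$ with $0\le n_0<W$. Fix a smooth function $\phi:\mathbb R\to[0,1]$,
supported in $[1/4,3/4]$, with integral $1/4$. For large $N$ put
$$
Y:=N/W,\qquad y:=N^\eta,\qquad w:=N^\gamma,\qquad z:=N^{1-4\eta}.
$$
We give the integer $n=n_0+Wx$ the weight $\phi(x/Y)$. Every integer of positive
weight lies in $[N/4,N]$. For squarefree $q$ composed of primes above $y_0$,
define $\mathcal R(q)$ by
$$
\sum_{x:\ n_0+Wx\in\Omega_q}\phi(x/Y)=\varpi(q)\frac Y4+\mathcal R(q).
$$
Then $\mathcal R(q)\ll|\Omega_q|\ll q^\varepsilon$.

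Let $F$ be the primitive part of $f(n_0+Wx)$. The condition $n_0+Wx\in\Omega_q$
says that $x$ lies in a set $\Omega_q^*$ of roots of $F$ modulo $q$. These sets
are again compatible with the Chinese remainder theorem. By Poisson summation,
\begin{equation}\label{4.4}
\mathcal R(q)=\sum_{h\ne0}\ \sum_{\nu\in\Omega_q^*}e\Big(\frac{h\nu}q\Big)
\int_0^\infty\phi\Big(\frac{uq}Y\Big)e(-hu)\,du.
\end{equation}

Let $\mathcal S$ be the set of squarefree $s\le N^{2\eta}$ composed of primes in
$(y_0,y)$. For $s\in\mathcal S$, let $\Pi_s(u)$ be the product of the primes
$p\nmid s$ with $y_0<p<u$, and put
$V_s(u):=\prod_{p\mid\Pi_s(u)}(1-\varpi(p))$. The next lemma provides a level
beyond $N$ for sifting by the primes below $w$.

\begin{lem}\label{level}
Let $\lambda^-$ have level $D=N^{1+\delta}$. Uniformly for $s\in\mathcal S$,
$$
\sum_{l\mid\Pi_s(w)}\lambda_l^-\,\mathcal R(sl)\ll N^{1-4\delta}.
$$
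\end{lem}

\begin{proof}
Put $Q_0=N^{1/(12d)}$. Suppose that $l=p_1\cdots p_k>Q_0$, with $p_1>\dots>p_k$.
Let $j$ be least such that $q:=p_1\cdots p_j>Q_0$, and write $l=ql'$ and $m=sl'$.
Then
$$
Q_0<q\le Q_0w\le N^{1/(11d)}.
$$
If $l\le Q_0$ or $m\le N^{4/5}$, then $sl\le N^{9/10}$. Such terms contribute
$O(N^{9/10+\varepsilon})$. To the others we apply \eqref{4.4} with modulus
$sl=qm\le N^{1+2\delta}$. By the rapid decay of the Fourier transform of $\phi$,
the frequencies $|h|>N^{3\delta}$ contribute $O(1)$ in all.

Fix $h$ with $1\le|h|\le N^{3\delta}$, and fix the parity of $j$. Restrict $q$ and
$m$ to dyadic ranges $(Q,2Q]$ and $(M,2M]$, where $Q_0\le Q\le N^{1/(11d)}$ and
$N^{4/5}\le M\le N^{1+2\delta}$. Then
$$
Q^{8d}\le M\le Q^{20d},\qquad |h|\le Q,\qquad w\le Q^{1/(10d)},
$$
as Lemma \ref{bilinear} requires. It remains to separate $q$ from $m$.

We retain the condition $(q,m)=1$. The inequalities \eqref{4.1} with $i\le j$,
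and the minimality of $j$, concern $q$ alone. Only two further conditions involve
both variables. The first is that the largest prime of $l'$ is less than the
smallest prime of $q$. The second is
$$
\max_{\substack{j<i\le k\\ i\ \mathrm{even}}}p_{j+1}\cdots p_{i-1}p_i^2
<\lceil D/q\rceil,
$$
where an empty maximum is $1$. The left side depends only on $l'$, because the
parity of $j$ is fixed. So each condition has the form $A(l')<A'(q)$, with
positive integers $A,A'\le N^3$. Its indicator function equals
$$
\int_0^1e\big(\theta(A'(q)-A(l'))\big)\sum_{1\le i\le N^3}e(-i\theta)\,d\theta,
$$
and the inner sum has $L^1$-norm $O(\log N)$.

In \eqref{4.4} we may restrict to $u\le Y/(QM)$. Mellin inversion separates $q$
and $m$ in $\phi(uqm/Y)$ at a bounded cost. The signs $\mu(q)$, $\mu(l')$ and the
conditions $\nu_1\in\Omega_q^*$, $\nu_2\in\Omega_m^*$ are absorbed into the
coefficients. By Lemma \ref{bilinear}, the terms under consideration contribute
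$$
\ll\frac Y{QM}\,Q^{1-\sigma}M(\log N)^2\ll N^{1-8\delta}.
$$
There are $O(N^{3\delta}(\log N)^2)$ choices of $h$, of the parity and of the
ranges. The lemma follows.
\end{proof}

For $s\in\mathcal S$ and a squarefree multiple $c$ of $s$, let $S_s(c,u)$ be the
total weight of the integers $n\equiv n_0\pmod W$ such that $n\in\Omega_c$ and
$n\notin\Omega_p$ for all $p\mid\Pi_s(u)$. Thus $S_s(s,z)$ counts the $n$ for
which the inert divisors of $f(n)$ in $(y_0,z)$ are exactly the primes dividing
$s$.

\begin{lem}\label{sieve}
Uniformly for $s\in\mathcal S$, as $N\to\infty$,
$$
S_s(s,z)\ge(\Delta-o(1))\,\varpi(s)V_s(w)\frac Y4-O(N^{1-5\eta/2}).
$$
\end{lem}

\begin{proof}
Buchstab's identity gives
\begin{equation}\label{4.5}
S_s(s,z)=S_s(s,w)-\sum_{w\le p<z}S_s(sp,p).
\end{equation}
We use Lemma \ref{rosser} with $g(p)=\varpi(p)$ for $p\nmid s$ and $g(p)=0$ for
$p\mid s$. By Lemma \ref{mertens}, its hypothesis holds with $L$ independent of
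$s$. The lower bound sieve of level $N^{1+\delta}$ and Lemma \ref{level} give
\begin{equation}\label{4.6}
S_s(s,w)\ge\Big(\Phi^-\Big(\frac{1+\delta}\gamma\Big)-o(1)\Big)
\varpi(s)V_s(w)\frac Y4-O(N^{1-4\delta}).
\end{equation}

Put $D_0=N^{1-3\eta}$ and $u_p=\log D_0/\log p$. We bound $S_s(sp,p)$ by the upper
bound sieve of level $D_0/p>y$, sifting only by the primes below
$\min(p,D_0/p)$. We claim that
\begin{equation}\label{4.7}
S_s(sp,p)\le(1+o(1))\,\Phi^+(u_p-1)\,\varpi(sp)V_s(p)\frac Y4
+O\Big(\frac{N^\varepsilon D_0}p\Big).
\end{equation}
The error term comes from the trivial bound for $\mathcal R$. If $p\le D_0/p$,
then the main term is that of Lemma \ref{rosser}. If $p>D_0/p$, it follows from
the same lemma, because Lemma \ref{mertens} and \eqref{4.2} give
$$
V_s(D_0/p)\Phi^+(1)\sim V_s(p)(u_p-1)^{-1/2}C_0=V_s(p)\Phi^+(u_p-1).
$$

Let $u'=(1-3\eta)/(1-4\eta)>1$ and $u''=(1-3\eta)/\gamma$. By Lemma
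\ref{mertens}, we have $V_s(p)\sim V_s(w)(u_p/u'')^{1/2}$. Partial summation and
\eqref{4.2} now yield
\begin{align*}
\sum_{w\le p<z}\varpi(p)\frac{V_s(p)}{V_s(w)}\Phi^+(u_p-1)
&=\frac1{\sqrt{u''}}\int_{u'}^{u''}\frac{\Phi^+(u-1)}{2\sqrt u}\,du+o(1)\\
&\le\Phi^-(u'')+o(1)\le\Phi^-(1/\gamma)+o(1).
\end{align*}
The error terms in \eqref{4.7} add up to $O(N^{1-3\eta+2\varepsilon})$. We insert
these bounds and \eqref{4.6} into \eqref{4.5}, and recall the definition of
$\Delta$. This proves the lemma.
\end{proof}

\section{\bf Proofs of Theorems \ref{thmA} and \ref{thmB} and examples}

We first derive Theorem \ref{thmB} from Lemmas \ref{parity} and \ref{sieve}. The
sieve will produce a set of density $\gg\sqrt\eta$, from which a set of density
$O(\eta)$ has to be removed.

\begin{proof}[Proof of Theorem \ref{thmB}]
We show that one can take $\eta_d=\eta$, as defined in \eqref{4.3}. In Section 2
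choose $y_0\ge d/\eta$.

Consider a random squarefree integer in which each prime $p\in(y_0,y)$ occurs
independently with probability $\varpi(p)$. It equals $s\in\mathcal S$ with
probability $\varpi(s)V_s(y)$. By Lemma \ref{mertens}, its logarithm has mean
$(\eta/2+o(1))\log N$. So by Markov's inequality it lies outside $\mathcal S$
with probability at most $1/4+o(1)$. The mean of its M\"obius function is
$\prod_{y_0<p<y}(1-2\varpi(p))=o(1)$. Since
$V_s(w)\sim(\eta/\gamma)^{1/2}V_s(y)$, we obtain for each choice of sign that
\begin{equation}\label{5.1}
\sum_{\substack{s\in\mathcal S\\ \mu(s)=\pm1}}\varpi(s)V_s(w)
\ge\Big(\frac14-o(1)\Big)\Big(\frac\eta\gamma\Big)^{1/2}.
\end{equation}

Let $n_0\in\mathcal W$. By Lemma \ref{parity}, $(-1)^{\iota(n)}$ is constant for
the $n\in[N/4,N]$ in this class. Sum Lemma \ref{sieve} over those
$s\in\mathcal S$ for which $\mu(s)$ has the opposite sign, and then over
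$n_0\in\mathcal W$. No integer is counted twice, all weights are at most $1$, and
the error terms total $O(N^{1-\eta/2})$. By \eqref{5.1} and \eqref{4.3}, we obtain
at least
$$
(1-o(1))\,\frac W2\cdot\frac Y4\cdot\frac\Delta4\Big(\frac\eta\gamma\Big)^{1/2}
\ge\frac{\Delta\sqrt\eta}{32}N\ge5\eta N
$$
integers $n\le N$ with the following property: the inert divisors of $f(n)$ in
$(y_0,z)$ are all below $y$, and their number, without multiplicity, is not
congruent to $\iota(n)$ modulo $2$.

For each such $n$, either $p^2\mid f(n)$ for some $p\in(y_0,y)$, or $f(n)$ has an
inert divisor $p\ge z$. By Hensel's lemma, the first case occurs for at most
$$
\sum_{y_0<p<y}d\Big(\frac N{p^2}+1\Big)\le\eta N+o(N)
$$
integers $n\le N$. By Lemma \ref{mertens}, the number of $n\le N$ for which $f(n)$
has an inert divisor in $[z,N\sqrt{\log N}]$ is at most
$$
\sum_{z\le p\le N\sqrt{\log N}}(\varpi(p)N+d)
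=\frac N2\log\frac1{1-4\eta}+o(N)\le\frac52\eta N.
$$
After both sets are removed, at least $\eta N$ integers remain. For each of them,
$f(n)$ has an inert divisor above $N\sqrt{\log N}$.
\end{proof}

Let $k_p$ denote the number of positive integers $n\le N$ with $p\mid f(n)$. The
first assertion below is due to Entin \cite{En}, and to Sah \cite{Sa} when $r=1$.

\begin{lem}\label{mult}
Let $N$ be large and $p>N\sqrt{\log N}$. Then $k_p\le d-r$. If $k_p=d-r$, then
$p$ splits completely in the splitting field of $f$.
\end{lem}

\begin{proof}
Fix a partition of the roots into $r$ potent sets, and a prime $\mathfrak P$ of
the splitting field above $p$. The roots are $\mathfrak P$-integral and distinct
modulo $\mathfrak P$. Call a root {\it small} if it is congruent modulo
$\mathfrak P$ to an integer in $[1,N]$. There are exactly $k_p$ small roots.

Suppose that one of the parts, with relation $\sum b_j\alpha_j=c$, consists of
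small roots $\alpha_j\equiv n_j$. Then $p$ divides $\sum b_jn_j-c=O(N)$, so this
number is zero. As the $b_j$ are positive, the $n_j$ are bounded. This
contradicts $p\mid f(n_j)\ne0$. So each part contains a root which is not small,
and $k_p\le d-r$.

If equality holds, then each part contains exactly one such root. Its relation
shows that this root also reduces into $\F_p$. Thus $f$ has $d$ distinct roots
modulo $p$, and $p$ splits completely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Put $Z=N\sqrt{\log N}$ and $\mathcal F=\prod_{n\le N}|f(n)|$. Then
$\log\mathcal F=dN\log N+O(N)$. Let $\rho(q)$ be the number of roots of $f$ modulo
$q$. It is classical (see \cite{Na}) that
\begin{equation}\label{5.2}
\rho(p^j)\ll1,\qquad\sum_{p\le u}\frac{\rho(p)\log p}p=\log u+O(1).
\end{equation}
Hence $v_p(\mathcal F)=\rho(p)N/p+O(N/p^2+\log N/\log p)$ for $p\le Z$. So these
primes contribute $N\log N+O(Z)$ to $\log\mathcal F$. Since
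$v_p(\mathcal F)\le k_pv_p(L_f(N))$, we get
\begin{equation}\label{5.3}
\sum_{p>Z}k_p\,v_p(L_f(N))\log p\ge(d-1-o(1))N\log N.
\end{equation}

Apply Theorem \ref{thmB} with $E$ inside the splitting field. Let $\mathcal N$ be
the set of primes $p>Z$ which are inert divisors of some $f(n)$ with $n\le N$.
Then $|\mathcal N|\ge\eta N/d$. No $p\in\mathcal N$ splits completely in $E$. So
Lemma \ref{mult} gives $k_p\le d-r-1$ for $p\in\mathcal N$, and $k_p\le d-r$ for
all $p>Z$. Together with \eqref{5.3}, this yields
\begin{align*}
(d-r)\log L_f(N)&\ge\sum_{p>Z}k_p\,v_p(L_f(N))\log p+\sum_{p\in\mathcal N}\log p\\
&\ge\Big(d-1+\frac\eta d-o(1)\Big)N\log N.
\end{align*}
The theorem follows with $c_d=\eta/d^2$.
\end{proof}

The following examples show what the two theorems give in particular cases.

\begin{exa}
Let $f$ be an irreducible cubic whose discriminant is not a square, such as
$x^3+2$. Theorem \ref{thmA} gives $\log L_f(N)\ge(1+c_3)N\log N$ for all large
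$N$. Take $E=K(\sqrt{\disc f})$. Then $f$ has only one root modulo any inert
divisor. So for at least $\eta_3N$ integers $n\le N$, the value $f(n)$ has a prime
factor which divides no other term of $f(1),\dots,f(N)$.
\end{exa}

\begin{exa}
Let $f(x)=x^4-2$. Here $r=2$, and the splitting field is $K(\sqrt{-1})$. Hence
$\log L_f(N)\ge(3/2+c_4)N\log N$ for all large $N$. The constant obtained in
\cite{En} and \cite{Te} is $3/2$.
\end{exa}

\begin{exa}
Let $f$ be irreducible of odd degree $d\ge3$, and let $m$ be an integer which is
not a square. Take $E=K(\sqrt m)$ in Theorem \ref{thmB}. For a set of $n$ of lower
density at least $\eta_d$, the value $f(n)$ has a prime factor $p>n$ with
$(\frac mp)=-1$. For $m=-1$, this says that $p\equiv3\pmod4$.
\end{exa}

\section{\bf Proof of Theorem \ref{thmC}}

In this section $f(x)=ax^2+bx+c$ is irreducible, with discriminant $D$. We may
assume that $a>0$. We need the following standard consequence of van der Corput's
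method.

\begin{lem}\label{equi}
For each $\vartheta\in(0,1)$ there is $\vartheta'\in(0,1)$ with the following
property. Let $T^\vartheta\le\Lambda\le T^{1/\vartheta}$, and let $\psi$ be a
smooth real function on an interval $I\subseteq(T,2T]$ such that
$|\psi^{(j)}|\asymp\Lambda T^{-j}$ for $1\le j\le1/\vartheta+3$. Then for every
arc $\mathcal A$ of $\mathbb R/\Z$,
$$
\#\{t\in I\cap\Z:\psi(t)\in\mathcal A\}
=|\mathcal A|\cdot\#(I\cap\Z)+O(T^{1-\vartheta'}).
$$
In particular, the fractional parts satisfy
$\sum_{t\in I\cap\Z}(\{\psi(t)\}-\frac12)\ll T^{1-\vartheta'}$.
\end{lem}

\begin{proof}
Take $j=\lceil1/\vartheta\rceil+2$. For $1\le h\le T$, Theorem 2.9 of \cite{GK}
gives
$$
\sum_{t\in I\cap\Z}e(h\psi(t))\ll T(h\Lambda T^{-j})^{1/(2^j-2)}+\frac T{h\Lambda}
\ll T^{1-1/(2^j-2)}+T^{1-\vartheta}.
$$
The Erd\H os--Tur\'an inequality gives the first assertion. Integrating it over
the arcs $[0,u)$ gives the second.
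\end{proof}

Let $\mathcal E(n,k)$ be the number of primes $p>k$ which divide at least two of
$f(n),\dots,f(n+k)$. An identity in the proof of \cite[Theorem 2.1]{HQ} shows that
\begin{equation}\label{6.1}
\gcd(f(x),f(x+h))\mid h(a^2h^2-D).
\end{equation}
So each of these primes divides one of the nonzero integers $a^2h^2-D$ with
$1\le h\le k$. Hence $p\ll k^2$, and $\mathcal E(n,k)\ll k$ for all $n$. We improve
the last bound when $n$ is at most a power of $k$.

\begin{lem}\label{few}
Fix $A\ge1$. Then $\mathcal E(n,k)=o(k)$ as $k\to\infty$, uniformly for
$1\le n\le k^A$.
\end{lem}

\begin{proof}
Let $k$ be large, and put $X=2an+b$ and $H=2ak$. Suppose that $p>k$ divides
$f(n+i)$ and $f(n+i')$, where $0\le i<i'\le k$. Then $p$ divides $a(2n+i+i')+b$.
This integer is positive, since otherwise $n+i$, and hence $p$, would be bounded.
So $pl\in(X,X+H]$ for some positive integer $l$.

Fix $\varepsilon\in(0,1/2)$. By the Brun--Titchmarsh inequality, the number of such
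primes with $l\le k^\varepsilon$ is
$$
\ll\sum_{l\le k^\varepsilon}\frac H{l\log k}\ll\varepsilon k+o(k).
$$
If any other prime occurs, then $X+H>k^{1+\varepsilon}$, and so $X\ge H$. We place
the other primes in intervals $(P,2P]$ with $P=2^jk$. Here $k\le P\ll k^2$, and
$\Lambda:=X/P$ satisfies $k^\varepsilon/2\le\Lambda\le k^A$.

For $m\le k^{1/2}$, apply Lemma \ref{equi} with $T=P/m$ to the functions $X/(mt)$
and $(X+H)/(mt)$. With $\vartheta'$ depending only on $\varepsilon$ and $A$, we
obtain
\begin{equation}\label{6.2}
\sum_{\substack{P<q\le2P\\ m\mid q}}
\Big(\Big\lfloor\frac{X+H}q\Big\rfloor-\Big\lfloor\frac Xq\Big\rfloor\Big)
=\frac{H\log2}m+O(P^{1-\vartheta'}).
\end{equation}
Put $\tau=\varepsilon\vartheta'$. We distinguish two cases.

{\bf Case 1.} $P\le k^{1+\tau}$. We argue as in Ramachandra's work \cite{Ra} on
large prime factors of consecutive integers. The summands in \eqref{6.2} are
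nonnegative, and they are at least $1$ at our primes. The error term is
$O(k^{1-\vartheta'/2})$. Selberg's sieve of level $k^{\vartheta'/4}$ shows that,
for large $k$, the interval $(P,2P]$ contains $O(k/(\vartheta'\log k))$ of our
primes. The implied constant depends only on $f$. There are $O(\tau\log k+1)$
such intervals, so together they contribute $O(\varepsilon k)+o(k)$.

{\bf Case 2.} $P>k^{1+\tau}$. By \eqref{6.1}, we have $u^2-D=Cp$ with integers
$1\le u\le ak$ and $1\le C\ll k^2/P$. Fix $C$ and a root $\nu\in[0,C)$ of
$\nu^2\equiv D\pmod C$, and write $u=\nu+Ct$. The condition $P<p\le2P$ confines
$t$ to an interval inside $(T,2T]$, where $T=\frac34\sqrt{P/C}$. Note that
$k^\tau\ll T\ll k$. On this interval, the function
$$
\psi(t):=\frac{XC}{(\nu+Ct)^2-D}
$$
satisfies $|\psi^{(j)}(t)|\asymp\Lambda T^{-j}$ for each fixed $j$. Since $p$ has a
multiple in $(X,X+H]$, the number $\psi(t)=X/p$ is within $H/P\ll k^{-\tau}$ of an
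integer. By Lemma \ref{equi}, this happens for $O(Tk^{-\tau'})$ values of $t$,
where $\tau'>0$ depends only on $\varepsilon$ and $A$.

For each $C$ there are at most $k^{o(1)}$ roots $\nu$, and
$\sum_{C\ll k^2/P}\sqrt{P/C}\ll k$. Summing over the $O(\log k)$ values of $P$, we
find that Case 2 contributes at most $k^{1-\tau'+o(1)}$.

Altogether $\mathcal E(n,k)\ll_f\varepsilon k+o(k)$. As $\varepsilon$ is
arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We have $|f(m)|\asymp m^2$ for all positive integers $m$, and
$(i+1)(n+k)/(k+1)\le n+i\le n+k$ for $0\le i\le k$. Therefore
\begin{equation}\label{6.3}
\sum_{i=0}^k\log|f(n+i)|=2(k+1)\log(n+k)+O(k).
\end{equation}
Let $M(q)$ be the number of $i\in[0,k]$ with $q\mid f(n+i)$. As in
\cite[(4.1)]{HQ}, the function \eqref{1.1} satisfies
$$
v_p(g_{k,f}(n))=\sum_{j\ge1}\max\big(0,M(p^j)-1\big).
$$
By \eqref{6.1}, only the powers $p^j\ll k^3$ contribute. By \eqref{5.2}, we have
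$M(p^j)=\rho(p^j)k/p^j+O(1)$. Hence for $p\le k$,
$$
v_p(g_{k,f}(n))=\frac{\rho(p)k}p+O\Big(\frac k{p^2}+\frac{\log2k}{\log p}\Big),
$$
while $v_p(g_{k,f}(n))\log p\ll\log2k$ for $p>k$. Using \eqref{5.2} again, we
obtain
\begin{equation}\label{6.4}
\log g_{k,f}(n)=k\log k+O\big(k+\mathcal E(n,k)\log2k\big).
\end{equation}

Fix a large $A$. If $n+k\ge(2k)^A$, then the bound $\mathcal E(n,k)\ll k$ shows
that the error term in \eqref{6.4} is $O_f(A^{-1}k\log(n+k))$. If $n+k<(2k)^A$,
then $k$ tends to infinity with $n+k$, and eventually $n\le k^{A+1}$. In that case
the error term is $o(k\log k)$ by Lemma \ref{few}. Since $A$ is arbitrary, the
error term is $o(k\log(n+k))$ uniformly. Subtracting \eqref{6.4} from \eqref{6.3}
proves Theorem \ref{thmC}.
\end{proof}

\end{document}
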